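\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\fin}{\mathrm{fin}}

\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of arithmetic purity]{A short proof of arithmetic purity for complete intersections of large dimension}
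\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang recently showed that a smooth complete intersection $X\subset\P^n$ over a number field satisfies arithmetic purity of strong approximation once $n$ exceeds an effective bound depending only on the multidegree. We give a short proof, with the same bound. We write conics on $X$ in the normal form $ab=um^2$ and deduce all the geometry that is needed, including the existence of real conics, from the rank of a single Jacobian matrix.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Arithmetic Purity}
A smooth variety $U$ over a number field $k$ satisfies \emph{weak approximation} if $U(k)$ is dense in $\prod_v U(k_v)$, and \emph{strong approximation} if $U(k)$ is dense in the adelic space $U(\A_k)$. No place is omitted here, and both properties include the Hasse principle. They coincide when $U$ is proper. The first passes to dense open subsets, but the second can be lost when a divisor is removed. The following is a case of a question of Wittenberg \cite[Question 2.11]{Wit18}.

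\begin{quest}
Suppose that a smooth variety $X$ satisfies strong approximation. Does the same hold for $X\setminus Z$ whenever $Z\subset X$ is closed of codimension at least $2$?
\end{quest}

When all such complements satisfy strong approximation, $X$ is said to satisfy \emph{arithmetic purity of strong approximation}. The first results of this kind, with some places omitted, concerned affine space and toric varieties \cite{CX18,Wei21}, and algebraic groups and their homogeneous spaces \cite{CLX19,CH20}. Zhang \cite{Zha26a} then used rational curves to treat complete intersections of large dimension. A sequel \cite{Zha26b} deals with cubic hypersurfaces and del Pezzo surfaces through constructions special to those varieties.

Our purpose is to give a simpler proof of the main theorem of \cite{Zha26a}.

\begin{thm}[Zhang; see Theorem \ref{main}]\label{intro main}
For every multidegree $(d_1,\dots,d_c)$ there is an effective constant $N_{\AP}(d_1,\dots,d_c)$ with the following property. Over any number field, every smooth complete intersection of this type in $\P^n$ with $n\ge N_{\AP}(d_1,\dots,d_c)$ satisfies arithmetic purity of strong approximation.
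\end{thm}

The bound we obtain is exactly that of \cite[Theorem 6.4]{Zha26a}.

\subsection{Proof Strategy}
We keep Zhang's arithmetic plan, which is to join two well-chosen rational points by a conic in $X\setminus Z$ and then approximate on the conic. The conic is a rational point of an auxiliary complete intersection. As in \cite{Zha26a}, this point is supplied by two general theorems on forms in many variables, due to Wooley and to Frei--Madritsch.

Most of the work in \cite{Zha26a} is geometric, and this is the part we replace. For vectors $x,y,z$ and a scalar $u$, consider the conic
\[
\{[ax+my+bz] : ab=um^2\}\subset\P^n .
\]
If $[x],[z]\in X$, it lies on $X$ exactly when an explicit system $G(x,y,z,u)=0$ holds. The central fact, Proposition \ref{generic}, is that for general $x$ and $z$ the matrix $\partial G/\partial y$ has full rank at every solution with $y\neq0$. This includes the pairs of lines, where $u=0$. It has three consequences.

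\begin{enumerate}
\item One equation is linear in $u$. Eliminating $u$ shows that the conics through two general points form a smooth complete intersection.
\item Any point of such a conic can be moved in any direction. Hence a general conic misses $Z$, and a general point of $X$ is the node of a pair of lines at which the rank is full.
\item At a general real point the two lines can be taken complex conjugate. The implicit function theorem then solves $G=0$ for small $u>0$, which produces a small real ellipse on $X$.
\end{enumerate}

These arguments take the place of Sections 2--5 and Appendices A and C of \cite{Zha26a}, and of the results quoted there: the deformation theory of Hilbert schemes, Pan's theorem on spaces of stable maps, Koll\'ar's smoothing lemma, varieties of minimal rational tangents, the dimension of secant varieties, and Terracini's lemma. The geometric tools that remain are generic smoothness, the cohomology of a plane conic, and the connectedness of complete intersections.

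\subsection{Earlier Work on Conics and Free Curves}
Statement (1) is a theorem of Pan \cite{Pan18}, who proved it with the Kontsevich moduli space and the Grothendieck--Riemann--Roch theorem. We reprove it in the form we need. The closest precedent for our equations is the work of Bonavero and H\"oring \cite{BH10}. For a general complete intersection with finitely many conics through two general points, they counted these conics by dividing the defining forms by the equation of a variable conic.

The uses of generic smoothness to obtain freeness, and of freeness to avoid codimension $2$, are standard \cite[II.3]{Kol96}. Smoothing a union of conjugate curves is an idea of Koll\'ar \cite{Kol99}. Zhang applied it to two conjugate lines, chosen by the Zariski density of conjugate pairs \cite[Theorem 5.4]{Zha26a}, and we follow this choice. The difference lies in how a good pair of lines is first found. Zhang fixes the node and studies the secant variety of the space of lines through it. We fix a general point on each line instead, so that the pair exists by counting equations, and move the node afterwards. Finally, the approximation argument in Theorem \ref{criterion} is Zhang's connecting lemma \cite[Lemma 6.1]{Zha26a}, whose proof we include.

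\subsection{Organization}
Section~2 sets up the equations and the rank condition. Section~3 treats conics through two general points, and Section~4 constructs real conics. Section~5 proves Theorem \ref{intro main}.

\section{Equations for Conics}

In this section, we write down the system $G$ and show that the rank condition on $\partial G/\partial y$ depends only on the underlying conic.

\begin{conv}\label{conv}
Let $k$ be a field of characteristic $0$. Let $X\subset\P^n_k$ be a smooth complete intersection defined by forms $F_1,\dots,F_c$ of degrees $d_i\ge2$, with $c\ge1$. We put
\[
S=\sum_{i=1}^c d_i,\qquad N=2S-c,\qquad\text{and assume that } n\ge N+1 .
\]
Let $V=\mathbb{A}^{n+1}$, viewed as a vector space, and let $\hX\subset V\setminus\{0\}$ be the cone over $X$. We write $\partial_\eta$ for the derivative in the direction $\eta\in V$. Points are geometric unless a field is specified.
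\end{conv}

Complete intersections of positive dimension are geometrically connected \cite[III, Exercise 5.5]{Har77}, so $X$ is geometrically irreducible. It lies in no hyperplane, because its ideal is generated by the $F_i$.

For a scalar $u$, let $Q_u\subset\P^2$ be the conic $ab=um^2$, in coordinates $(a:m:b)$. The space $H^0(Q_u,\O(e))$ of forms of degree $e$ modulo $ab-um^2$ has the basis
\[
\mu_{e,j}=a^jm^{e-j},\qquad \mu_{e,-j}=b^jm^{e-j}\qquad(0\le j\le e).
\]
For $x,y,z\in V$, expand $F_i(ax+my+bz)$ and replace each factor $ab$ by $um^2$. This defines polynomials $G_{ij}$ over $k$ such that
\begin{equation}\label{expand}
F_i(ax+my+bz)=\sum_{|j|\le d_i}G_{ij}(x,y,z,u)\,\mu_{d_i,j}\quad\text{on }Q_u. \tag{A}
\end{equation}
If $u$ is given degree $2$, then $G_{ij}$ is homogeneous of degree $d_i-|j|$ in $(y,u)$. Exchanging $x$ and $z$ exchanges $G_{ij}$ and $G_{i,-j}$. Taylor's formula gives
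\begin{equation}\label{taylor}
G_{i,d_i}=F_i(x),\qquad G_{i,d_i-1}=\partial_yF_i(x),\qquad G_{i,d_i-2}=\tfrac12\partial_y^2F_i(x)+u\,\partial_zF_i(x). \tag{B}
\end{equation}

\begin{defn}
Let $G$ be the system of the $N$ polynomials $G_{ij}$ with $|j|<d_i$. Let $H_u$ be the scheme
\[
H_u=\{(x,y,z)\in\hX\times V\times\hX : x,y,z\text{ are linearly independent and } G(x,y,z,u)=0\}.
\]
\end{defn}

We identify $\varphi=(x,y,z)$ with the linear map $ax+my+bz$. By \eqref{expand}, $H_u$ is the scheme of injective linear maps $\varphi$ for which all $F_i\circ\varphi$ vanish on $Q_u$. Such a map embeds $Q_u$ as a conic $C_\varphi\subset X$ through $[x]$ and $[z]$. This conic is smooth if $u\ne0$, and is a pair of lines meeting at $[y]$ if $u=0$. It is unchanged by the rescaling
\begin{equation}\label{scale}
(x,y,z,u)\longmapsto\bigl(\alpha x,\ \lambda y,\ \beta z,\ \lambda^2u/(\alpha\beta)\bigr). \tag{C}
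\end{equation}
Conversely, every smooth conic on $X$ through distinct points $[x]$ and $[z]$ has the form $C_\varphi$, over any field of definition of the conic and of $x,z$. Indeed, take for $[y]$ the intersection of the tangent lines at the two points.

\begin{defn}
A conic $C\subset X$ is \emph{very free} if the linear map
\[
\partial_C:V\longrightarrow\bigoplus_{i=1}^c H^0(C,\O_C(d_i-1)),\qquad \eta\longmapsto(\partial_\eta F_i|_C)_i,
\]
is surjective. Let $H_u^f\subset H_u$ be the locus where $C_\varphi$ is very free.
\end{defn}

For smooth conics this is the usual notion, called $1$-free in \cite{Zha26a}. We use only the definition just given.

\begin{lem}\label{rank}
A point $\varphi=(x,y,z)\in H_u$ lies in $H_u^f$ if and only if $\partial G/\partial y$ has rank $N$ at $(x,y,z,u)$. In particular, $H_u^f$ is open in $H_u$.
\end{lem}

\begin{proof}
The derivative of the left side of \eqref{expand} with respect to $y$, in the direction $\eta$, is $m\cdot(\partial_\eta F_i)\circ\varphi$. Multiplication by $m$ carries the basis $(\mu_{d_i-1,j})$ to the elements $\mu_{d_i,j}$ with $|j|<d_i$. So $\partial G/\partial y$ is the matrix of $\partial_{C_\varphi}$.
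\end{proof}

\begin{lem}\label{move}
For every $t\in Q_u$, including the node of $Q_0$, the evaluation map $H_u^f\to X$, $\varphi\mapsto[\varphi(t)]$, is smooth.
\end{lem}

\begin{proof}
Choose coordinates $\ell_0,\ell_1,\ell_2$ on $\P^2$ in which $t=(1:0:0)$, and write $\varphi=\ell_0w_0+\ell_1w_1+\ell_2w_2$. The sections of $\O_{Q_u}(d_i)$ vanishing at $t$ form the space
\[
B_i=\ell_1H^0(Q_u,\O(d_i-1))+\ell_2H^0(Q_u,\O(d_i-1)),
\]
and $F_i\circ\varphi\equiv\ell_0^{d_i}F_i(w_0)$ modulo $B_i$. Hence $H_u$ is open in the zero scheme of
\[
\hX\times V\times V\longrightarrow\bigoplus_i B_i,\qquad (w_0,w_1,w_2)\longmapsto(F_i\circ\varphi)_i .
\]
The derivative of this map with respect to $(w_1,w_2)$ is $(\eta_1,\eta_2)\mapsto\ell_1\partial_{C_\varphi}(\eta_1)+\ell_2\partial_{C_\varphi}(\eta_2)$, which is surjective on $H_u^f$. By the Jacobian criterion, $w_0:H_u^f\to\hX$ is smooth.
\end{proof}

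\section{Conics through Two General Points}

In this section, we prove that the rank condition holds for all conics through two general points. We then read off the structure of the space of these conics and show that most of them avoid a given subset of codimension $2$.

\begin{prop}\label{generic}
There is a dense open subset $\Omega\subset X\times X$, defined over $k$, such that the following hold for $([x],[z])\in\Omega$.

(i) Both $\partial_zF_1(x)$ and $\partial_xF_1(z)$ are nonzero.

(ii) If $G(x,y,z,u)=0$ and $y\ne0$, then $(x,y,z)\in H_u^f$.
\end{prop}

\begin{proof}
Condition (i) holds on a dense open set, since $X$ is smooth and lies in no hyperplane. It forces the vectors $x,y,z$ in (ii) to be independent. Indeed, by \eqref{taylor} and Euler's identity, the linear map $\eta\mapsto(\partial_\eta F_1(x),\partial_\eta F_1(z))$ kills $y$ and sends $x,z$ to a basis. So $(x,y,z)\in H_u$.

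We claim that $\varphi\in H_u$ lies in $H_u^f$ whenever the projection
\[
\pi_u:H_u\longrightarrow\hX\times\hX,\qquad(x,y,z)\longmapsto(x,z),
\]
is surjective on Zariski tangent spaces at $\varphi$. Put $C=C_\varphi$. As $X$ is smooth, the Jacobian matrix of the $F_i$ gives an exact sequence of vector bundles
\begin{equation}\label{E}
0\longrightarrow E\longrightarrow V\otimes\O_C(1)\longrightarrow\bigoplus_i\O_C(d_i)\longrightarrow0. \tag{D}
\end{equation}
Differentiating the equations $F_i\circ\varphi=0$ gives $T_\varphi H_u=H^0(C,E)$. The divisor $P=\{m=0\}$ on $C$ consists of the two points $[x]$ and $[z]$, and $d\pi_u$ is the restriction map
\[
H^0(C,E)\longrightarrow E|_P=T_x\hX\oplus T_z\hX .
\]
Suppose that it is surjective. Since $P$ meets every component of $C$, the cokernel of $H^0(C,E)\otimes\O_C\to E$ has finite support. As $H^1(C,\O_C)=0$ and $H^1$ is right exact on a curve, we get $H^1(C,E)=0$. The sequence $0\to E(-1)\to E\to E|_P\to0$ then gives $H^1(C,E(-1))=0$. Twisting \eqref{E} by $\O_C(-1)$ shows that $\partial_C$ is surjective, as claimed.

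In characteristic $0$, the critical values of a morphism from any scheme of finite type to a smooth variety are not dense \cite[III, Proposition 10.6]{Har77}. So
\[
\pi_0(H_0\setminus H_0^f)\ \cup\ \pi_1(H_1\setminus H_1^f)
\]
is not dense in $\hX\times\hX$. By \eqref{scale}, this set is stable under scaling $x$ and $z$, and it contains $\pi_u(H_u\setminus H_u^f)$ for every $u$. We obtain $\Omega$ by removing the closure of its image in $X\times X$ from the open set defined by (i).
\end{proof}

The degrees $d_i-|j|$ of the equations $G$ form a list of length $N$ and sum $\sum_i d_i^2$. Let $\mathbf e$ be the list obtained from it by deleting the three entries $1,1,2$.

\begin{cor}\label{ci}
Let $x,z\in\hX(K)$ with $([x],[z])\in\Omega$, where $K$ is an extension of $k$.

(i) The points $[y]$ such that $G(x,y,z,u)=0$ for some $u$ form a smooth complete intersection $M_{x,z}$ of type $\mathbf e$ in a linear subspace $\P^{n-2}_K\subset\P^n_K$. It has dimension $n-N+1$, and on it $u=u(y)$ is a quadratic form over $K$.

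(ii) The equations $G(x,y,z,0)=0$ define a smooth, geometrically connected divisor $\Delta_{x,z}\subset M_{x,z}$.

In particular, $H_0^f$ is nonempty and $H_1^f$ dominates $X\times X$.
\end{cor}

\begin{proof}
By \eqref{taylor}, the equation $G_{1,d_1-2}=0$ reads
\[
u=u(y):=-\frac{\partial_y^2F_1(x)}{2\,\partial_zF_1(x)}.
\]
Substituting this into the other equations leaves $N-1$ forms in $y$, which define $M_{x,z}$. The punctured cone over $M_{x,z}$ is isomorphic to the scheme $\{(y,u):G=0,\ y\ne0\}$. By Proposition \ref{generic} and Lemma \ref{rank}, this scheme is smooth of dimension $n+2-N$. So $M_{x,z}$ is a smooth complete intersection. Two of its equations are the independent linear forms $\partial_yF_1(x)$ and $\partial_yF_1(z)$, which cut out $\P^{n-2}$. This proves (i).

The same rank condition shows that $\Delta_{x,z}\subset\P^n$ is a smooth complete intersection of dimension $n-N\ge1$, which gives (ii). Thus $M_{x,z}$ has points with $u=0$ and points with $u\ne0$, and the latter can be rescaled to $u=1$.
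\end{proof}

\begin{cor}\label{avoid}
Let $Z\subset X$ be closed of codimension at least $2$. There is a dense open subset $\Omega_Z\subset\Omega$, defined over $k$, such that for $([x],[z])\in\Omega_Z$ the smooth conics disjoint from $Z$ form a nonempty open subset of $M_{x,z}$.
\end{cor}

\begin{proof}
Openness holds because the conics $Q_{u(y)}$ form a proper family. The scheme $H_1^f$ is smooth by Lemma \ref{move}. Over $\overline k$, let $H$ be a component of it that dominates $X\times X$, and put
\[
I=\{(\varphi,t)\in H\times Q_1:[\varphi(t)]\in Z\}.
\]
By Lemma \ref{move}, the fibers of $I\to Q_1$ have dimension at most $\dim H-2$. Hence $\dim I<\dim H$, and $C_\varphi$ misses $Z$ for all $\varphi$ in a dense open subset of $H$. The image of this subset contains a dense open subset of $\Omega_{\overline k}$. The intersection of its finitely many Galois conjugates descends to the required $\Omega_Z$.
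\end{proof}

\section{Real Conics}

In this section, we construct small real conics in any nonempty open subset of $X(\R)$. For $x\in\hX$, let
\[
L_x=\{y\in V: F_i(ax+my)=0\text{ for all }a,m\text{ and all }i\}
\]
be the cone swept out by the lines on $X$ through $[x]$.

\begin{lem}\label{lines}
For general $[x]\in X$, the cone $L_x$ is geometrically irreducible.
\end{lem}

\begin{proof}
Choose $z$ with $([x],[z])\in\Omega$. Setting $u=b=0$ in \eqref{expand} shows that $\P(L_x)$ is defined by the $S$ equations $G_{ij}(x,y,z,0)=0$ with $0\le j<d_i$. The other $N-S$ equations cut out $\Delta_{x,z}$ in $\P(L_x)$. Every component of $\P(L_x)$ has dimension at least $n-S>N-S$, so it meets $\Delta_{x,z}$. The rank condition shows that $\P(L_x)$ is smooth along $\Delta_{x,z}$, so distinct components meet $\Delta_{x,z}$ in disjoint sets. Since $\Delta_{x,z}$ is connected, there is only one component.
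\end{proof}

\begin{thm}\label{real}
Suppose that $k=\R$. Every nonempty open set $W\subset X(\R)$ contains nonempty open sets $W'$ and $W''$ such that each point of $W'$ is joined to each point of $W''$ by a smooth real conic on $X$.
\end{thm}

\begin{proof}
\textit{Step 1: Two conjugate lines.}
As $H_0^f$ is nonempty, Lemma \ref{move} at the node of $Q_0$ shows that a general point of $X$ is the node of a very free pair of lines. The set $W$ is Zariski dense in the smooth variety $X$. So we can choose a real vector $y$ such that $[y]\in W$ is such a node and $L_y$ is irreducible over $\C$. Then
\[
\{(x,z)\in L_y\times L_y:(x,y,z)\in H_0^f\}
\]
is a nonempty Zariski open subset of $L_y\times L_y$.

The pairs $(x,\bar x)$ are Zariski dense in the irreducible variety $L_y\times L_y$. Indeed, in a holomorphic chart at a smooth point of $L_y$ and the conjugate chart, they become the pairs $(s,\bar s)$, and a convergent power series $h$ with $h(s,\bar s)\equiv0$ is zero. Hence $(x,y,\bar x)\in H_0^f$ for some $x\in\hX(\C)$.

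\medskip
\noindent\textit{Step 2: A small ellipse.}
For real $y'$ and $u$, the numbers $G_{ij}(x,y',\bar x,u)$ and $G_{i,-j}(x,y',\bar x,u)$ are complex conjugate. An invertible linear change of equations therefore turns $G(x,y',\bar x,u)=0$ into $N$ real equations in $(y',u)$. By Lemma \ref{rank}, their Jacobian matrix with respect to $y'$ has rank $N$ at $(y,0)$. For small $u>0$, the implicit function theorem gives real solutions $y_u$ tending to $y$ as $u\to0$. Linear independence and full rank persist, so $(x,y_u,\bar x)\in H_u^f$.

The corresponding conic $C$ is smooth, very free and stable under conjugation. It contains the real points
\[
\bigl[\,y_u+\sqrt u\,(\zeta x+\bar\zeta\bar x)\,\bigr],\qquad \zeta\in\C,\ |\zeta|=1,
\]
and we fix $u$ so small that they all lie in $W$.

\medskip
\noindent\textit{Step 3: Moving two real points.}
Take two distinct points $[x_1],[z_1]\in C(\R)\cap W$. Write $C=C_\varphi$ with $\varphi=(x_1,y_1,z_1)\in H_{u_1}(\R)$ and $u_1\in\R^\times$. Since $C$ is very free, $\partial G/\partial y$ has rank $N$ at $(x_1,y_1,z_1,u_1)$. By the implicit function theorem, every pair in $\hX(\R)\times\hX(\R)$ close to $(x_1,z_1)$ extends to a real point of $H_{u_1}$. So small neighborhoods $W'$ of $[x_1]$ and $W''$ of $[z_1]$ have the required property.
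\end{proof}

\section{Arithmetic Purity}

In this section, $k$ is a number field. We first reduce arithmetic purity to two statements about projective complete intersections. We then verify these statements when $n$ is large.

\begin{thm}\label{criterion}
Let $X$ be as in Convention \ref{conv}. Suppose that

(a) $X$ satisfies weak approximation, and

(b) every smooth complete intersection of type $\mathbf e$ in $\P^{n-2}_k$ that has a point at each real place has Zariski dense $k$-points.

Then $X$ satisfies arithmetic purity of strong approximation.
\end{thm}

\begin{proof}
Let $Z\subset X$ be closed of codimension at least $2$, put $U=X\setminus Z$, and let $\U$ be an integral model of $U$. Let $W_v\subset U(k_v)$ be nonempty open sets, equal to $\U(\O_v)$ for almost all $v$. We must find a rational point lying in every $W_v$. For each real place $v$, choose $W_v',W_v''\subset W_v$ by Theorem \ref{real}.

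A proper closed subvariety is nowhere dense in $X(k_v)$. So (a) provides rational points in any dense Zariski open subset of $X$, subject to nonempty open conditions at finitely many places. Choose $p\in X(k)$ in the first projection of $\Omega_Z$, with $p\in W_v'$ for all real $v$. Then $p\in U(k)$, so
\[
T=\{v:p\notin W_v\}
\]
is finite, and it contains no real place. Next choose $q\in X(k)$ such that
\[
(p,q)\in\Omega_Z,\qquad q\in W_v''\ \text{ for all real }v,\qquad q\in W_v\ \text{ for all }v\in T .
\]

Write $p=[x]$ and $q=[z]$ with $x,z\in\hX(k)$. At every real place, $p$ and $q$ are joined by a smooth real conic, so $M_{x,z}$ has a point there. By Corollary \ref{ci} and (b), its $k$-points are Zariski dense. Corollary \ref{avoid} now gives a smooth conic $C\subset U$, defined over $k$, through $p$ and $q$. It has a rational point, so $C\cong\P^1_k$.

Since $C$ is proper, $C(k_v)\subset\U(\O_v)=W_v$ for almost all $v$. At each remaining place the open set $C(k_v)\cap W_v$ is nonempty, because it contains $p$ or $q$. Weak approximation on $\P^1$ yields a point of $C(k)$ lying in every $W_v$.
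\end{proof}

We quote two results to check (a) and (b). Let $v^{\fin}_{e,r}(k)$ be the least integer such that, over each non-archimedean completion of $k$, any $r$ forms of degree $e$ in more than $v^{\fin}_{e,r}(k)$ variables have a nontrivial common zero. In particular, $v^{\fin}_{e,0}(k)=0$.

\begin{thm}[Wooley \cite{Woo98}]\label{wooley}
For $e\ge2$ and $r\ge1$, one has
\[
v^{\fin}_{e,r}(k)\le r^{2^{e-1}}\exp\bigl(2^{e+2}(\log e)^2\bigr).
\]
\end{thm}

The second result extends work of Browning and Heath-Brown \cite{BHB17} to number fields.

\begin{thm}[Frei--Madritsch {\cite[Theorem 1.3 and the discussion after it]{FM17}}]\label{fm}
A smooth complete intersection in $\P^s_k$ whose degrees have sum $\sigma$ satisfies the Hasse principle and weak approximation if $s\ge(\sigma-1)2^\sigma$.
\end{thm}

We can now prove the main theorem, with the bound of \cite[Theorem 6.4]{Zha26a}.

\begin{thm}\label{main}
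Let $X\subset\P^n_k$ be a smooth complete intersection of type $(d_1,\dots,d_c)$, with $c\ge1$ and all $d_i\ge2$. Put
\[
d=\max_i d_i,\qquad S=\sum_i d_i,\qquad r=2S-c-3,\qquad D=\sum_i d_i^2-4 .
\]
If
\[
n\ge\max\bigl(v^{\fin}_{d!,\,r}(k)+2,\ D2^D,\ 2S-c+1\bigr),
\]
then $X\setminus Z$ satisfies strong approximation for every closed $Z\subset X$ of codimension at least $2$.
\end{thm}

\begin{proof}
Convention \ref{conv} holds, so it suffices to verify the hypotheses of Theorem \ref{criterion}. The list $\mathbf e$ has length $r$ and sum $D$.

If $X$ is a quadric, then $n\ge4=(S-1)2^S$, which gives (a). In this case $\mathbf e$ is empty and (b) is trivial. Otherwise $\sum_i d_i(d_i-1)\ge4$, that is, $D\ge S$. Then $n\ge D2^D\ge(S-1)2^S$, and (a) follows from Theorem \ref{fm}.

Let $M\subset\P^{n-2}_k$ be as in (b). Raising its equations to suitable powers, we see that it is the zero set of $r$ forms of degree $d!$ in $n-1>v^{\fin}_{d!,\,r}(k)$ variables. So $M$ has points at all finite places, and hence at all places. Since $n-2\ge(D-1)2^D$, Theorem \ref{fm} shows that $M(k)$ is dense in the nonempty space $\prod_v M(k_v)$. As $M$ is smooth and geometrically irreducible, $M(k)$ is Zariski dense.
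\end{proof}

\begin{proof}[Proof of Theorem \ref{intro main}]
Equations of degree $1$ are removed by shrinking the ambient space. If some equation remains, Theorem \ref{main} applies, and Theorem \ref{wooley} makes its bound effective and independent of $k$. If none remains, $X$ is a projective space. The line through a point $p\notin Z$ and a general point $q$ then misses $Z$, and the proof of Theorem \ref{criterion} applies with this line in place of $C$ and with $W_v'=W_v''=W_v$.
\end{proof}

\begin{rem}
The other numerical forms of the theorem in \cite{Zha26a} follow as well.

(i) Let $\delta=\deg X$. For $\delta=2$ the bound in Theorem \ref{main} is $4$. For $\delta\ge3$ we have $d\le S\le\delta$, $D\le\delta^2$ and $r\le2\delta\le\delta!$, so Theorem \ref{wooley} gives $\log_2v^{\fin}_{d!,\,r}(k)\le4^{\delta!}$. Since $2\cdot\delta!<2^{\delta^2}$, the condition $\dim X\ge2^{2^{2^{\delta^2}}}$ of \cite[Theorem 6.5]{Zha26a} is sufficient.

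(ii) The low-degree bounds of \cite[Corollary 6.8]{Zha26a}, such as $n\ge8$ for type $(2,2)$, come from verifying (a) and (b) with sharper arithmetic estimates. Our variety $M_{x,z}$ has the same type and ambient space as the one used there, so those estimates can be inserted into Theorem \ref{criterion} without change.
\end{rem}

\end{document}
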